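# Stopping the sample mean when the variance is infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a random walk $S_n=\xi_1+\dots+\xi_n$ with centred steps, we consider the Chow–Robbins problem
$$V=\sup_{\tau\ge1}\mathsf E\,(S_\tau/\tau).$$
It is optimal to stop when $S_n$ first reaches a boundary $\beta_n$. Shepp and Walker showed that $\beta_n\sim0.8399\ldots\sigma\sqrt n$ when the steps have a finite variance $\sigma^2$. We treat the case of infinite variance. If $S_n/a_n$ converges in law to a stable variable $X_1$ of index $\alpha\in(1,2]$, we prove that $\beta_n/a_n$ converges to a constant $z_*\in(0,\infty)$, which we characterize. When the limit has no negative jumps, the boundary is crossed by a jump. Reducing this case to a fractional free-boundary problem and solving it, we show that $z_*$ is the point $z>0$ at which
$$\mathsf E\big((z-X_1)^+\big)^\alpha\big/z$$
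is smallest. We also find the order of $\beta_n$ for every step law with $V<\infty$, and its exact asymptotics for tails of index $1$ when the upper tail is not negligible. Finally, for steps bounded from below, we give a necessary and sufficient condition for $V$ to be attained at a finite stopping time. For the tails $x^{-1}\exp(-(\log x)^\theta)$ with $\theta\in(0,1)$, it holds exactly when $\theta\ge1/2$.

## 1. Introduction

Let $\xi,\xi_1,\xi_2,\dots$ be independent and identically distributed with mean zero, and set $S_n=\xi_1+\dots+\xi_n$. An observer who may end the sampling at any time, and is then paid the sample mean, faces the problem
$$V=\sup_{\tau\ge1}\mathsf E\,(S_\tau/\tau).\tag{1.1}$$
Chow and Robbins [4] showed for coin tossing that an optimal stopping time exists and has the form
$$\tau_*=\inf\{n\ge1:S_n\ge\beta_n\}.\tag{1.2}$$
Dvoretzky [11] extended this to all laws with finite variance $\sigma^2$ and showed that $\beta_n$ is of order $\sqrt n$. Shepp [19] and Walker [23] proved that $\beta_n/(\sigma\sqrt n)\to0.8399\ldots$ by solving the corresponding problem for Brownian motion. Finer results for coin tossing are given in [6, 12, 22].

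Less is known when the variance is infinite. The value (1.1) is finite exactly when $\mathsf E\,\xi^+\log^+\xi^+<\infty$ (see [8, 17]). Sufficient conditions for $\tau_*<\infty$ were given in [21, 9] and by Klass [14], whose condition is $\mathsf E(\xi^+)^r<\infty$ for some $r>1$. Continuous-time problems for stable processes were considered by Mackevičius [16]. To the best of our knowledge two questions have remained open: what replaces the Shepp–Walker theorem, and what is the exact condition for $\tau_*$ to be finite.

The aim of this paper is to answer these questions. The most natural case is that of observations bounded from below with a heavy upper tail. Shepp's method does not cover it. His exponential martingales do not exist, and the walk crosses the boundary by a jump whose overshoot is comparable to the boundary itself.

Our results (Theorems 7–9) are as follows. If $S_n/a_n$ converges in law to $X_1$, where $X$ is a centred stable Lévy process of index $\alpha\in(1,2]$, then $\beta_n/a_n\to z_*$. The constant $z_*$ is the unique root of
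$$\mathsf E\sup_{0\le s\le T}\big(X_s-z(1+s)^{1/\alpha}\big)=0,\tag{1.3}$$
where $T$ is independent of $X$ and $\mathsf P(T>s)=1/(1+s)$. If $X$ has no negative jumps and is normalized by $\mathsf Ee^{-\lambda X_1}=e^{\lambda^\alpha}$, then $z_*$ is the unique positive root of
$$\sum_{n=2}^\infty\frac{(n-1)\,z^n}{n!\,\Gamma(2-n/\alpha)}=1.\tag{1.4}$$
For still heavier tails the relevant quantity is
$$\ell(x)=\int_x^\infty\mathsf E(\xi-u)^+\,\frac{du}u.\tag{1.5}$$
We show that $\tau_*$ is almost surely finite whenever $\mathsf E[\xi^+/\ell(\xi^+)]=\infty$. This condition is also necessary if $\xi$ is bounded from below, and more generally if its lower tail is not too heavy.

The method comes from Bernyk, Dalang and Peskir [2], who studied the prediction of the ultimate supremum of a stable process with no negative jumps. They remove the time variable by a deterministic time change and arrive at a free-boundary problem for a Caputo derivative. The Laplace transform turns this into a first-order equation, and the solution is represented through a supremum of the process. We follow the same steps. The difference is that their process creeps to the boundary while ours jumps over it. The fractional derivative is therefore anchored at the unknown boundary, and we locate the boundary by a growth condition on the Laplace transform.

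Two further ingredients are borrowed. The representation of a value function as the expected supremum over a random horizon goes back to Darling, Liggett and Taylor [7] and, in general form, to Bank and El Karoui [1]. Transform methods for the exit of Ornstein–Uhlenbeck type processes by a jump appear in [13, 18]. We claim no novelty for the shape of the boundary in continuous time, for the case with no positive jumps (Proposition 4), or for the mere possibility that $\tau_*$ is infinite. We were not able to consult the older papers [9, 14, 16, 21] while writing, and no proof below depends on them. The cases we leave open are listed at the end of Section 5.

## 2. The Chow–Robbins problem

**1.** We assume throughout that $\xi$ is not identically zero and that
$$\mathsf E\,\xi=0,\qquad\mathsf E\,\xi^+\log^+\xi^+<\infty.\tag{2.1}$$
Then $\mathsf E\sup_kS_k^+/k<\infty$ by Doob's $L\log L$ inequality for the reversed martingale $(\xi_1^++\dots+\xi_k^+)/k$. For $x\in\mathbb R$ and $n\ge1$ set
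$$V(x,n)=\sup_{0\le\tau\le\infty}\mathsf E\,\frac{x+S_\tau}{n+\tau}.\tag{2.2}$$
Here $\tau$ is a stopping time of the walk, and the reward on $\{\tau=\infty\}$ is its almost sure limit $0$.

The function $V(\cdot,n)$ is a supremum of affine functions with slopes in $[0,1/n]$. Hence it is convex and $V(x,n)-x/n$ is nonincreasing. It is strictly positive, since we may stop at a fixed time $k$ if $x+S_k>0$ and never stop otherwise. Consequently
$$\{x:V(x,n)=x/n\}=[\beta_n,\infty)\tag{2.3}$$
for some $\beta_n\in(0,\infty]$. By dominated convergence, $V(x,n)\to0$ as $x\to-\infty$.

We use the following fact from general theory (see [5], Chapters 4 and 5). If the supremum of an integrable reward sequence has an integrable positive part, and the reward at infinity is the upper limit, then the first time at which the reward equals the value is the smallest optimal stopping time. Thus
$$\tau_x=\inf\{k\ge0:x+S_k\ge\beta_{n+k}\}\tag{2.4}$$
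is optimal in (2.2), and $\tau_*$ is the smallest optimal stopping time in (1.1). In particular, (1.1) is attained at a finite stopping time if and only if $\mathsf P(\tau_*<\infty)=1$.

**2.** *A random horizon.* Let $T$ be independent of all other variables, with $\mathsf P(T>s)=1/(1+s)$ for $s\ge0$. The next proposition is needed in both discrete and continuous time. Let $X$ be either the walk or a centred Lévy process, and let $s\ge0$ and $t>0$ range over the corresponding time set. Define $V(x,t)$ as in (2.2). For a real function $b$, assumed continuous if time is continuous, set
$$M_t^b=\sup_{0\le s\le tT}\big(X_s-b(t+s)\big),\qquad W(x,t)=\frac1t\,\mathsf E(x+M_t^b)^+,\tag{2.5}$$
and let $\tau_b=\inf\{s\ge0:x+X_s\ge b(t+s)\}$.

**Proposition 1.** *Suppose that $M_t^b$ is integrable for every $t$. Then for every stopping time $\tau$ we have*
$$W(x,t)\ge\mathsf E\big[W(x+X_\tau,t+\tau);\ \tau<\infty\big],\tag{2.6}$$
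*with equality if $\tau\le\tau_b$. Moreover,*
$$|V(x,t)-W(x,t)|\le\eta(t):=\sup_{s\ge t}\frac{|\mathsf EM_s^b|}s,\tag{2.7}$$
*and $\tau_b$ is optimal if $\eta(t)=0$.*

*Proof.* The variable $tT$ has density $t/(t+u)^2$, so that
$$W(x,t)=\mathsf E\int_0^\infty\sup_{0\le s\le u}\big(x+X_s-b(t+s)\big)^+\frac{du}{(t+u)^2}.$$
Restrict the integral to $u\ge\tau$ and the supremum to $s\in[\tau,u]$. By the strong Markov property the result is the right-hand side of (2.6). If $\tau\le\tau_b$, then the positive part vanishes for $s<\tau$ and nothing is lost.

Next, $tW(x,t)\ge x+\mathsf EM_t^b$. Equality holds for $x\ge b(t)$ because $M_t^b\ge-b(t)$. By (2.6), every stopping time therefore earns at most $W(x,t)+\eta(t)$, and $\tau_b$ earns at least $W(x,t)-\eta(t)$. ∎

**3.** For the optimal boundary the representation is exact. Write
$$M_n=\max_{0\le k\le nT}(S_k-\beta_{n+k}).$$

**Proposition 2.** *The sequence $(\beta_n)$ is finite and nondecreasing, and for all $x$ and $n$ we have*
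$$nV(x,n)=\mathsf E(x+M_n)^+,\qquad\mathsf EM_n=0.\tag{2.8}$$

*Proof.* Using $\tau_x$ from the starting point $y$, we get
$$nV(y,n)\ge nV(x,n)+(y-x)\,\mathsf E\frac n{n+\tau_x}.$$
Hence a subgradient of $nV(\cdot,n)$ at $x$ is
$$\mathsf E\frac n{n+\tau_x}=\mathsf P(\tau_x\le nT)=\mathsf P(x+M_n\ge0).$$
Integration from $-\infty$ gives the first identity in (2.8). If $\beta_n=\infty$, then $M_n=-\infty$ on $\{nT<1\}$. All the subgradients are then at most $n/(n+1)$, which contradicts $nV(x,n)\ge x$ for large $x$. Thus $\beta_n<\infty$. Taking $x=\beta_n$ and using $M_n\ge-\beta_n$, we obtain $\mathsf EM_n=0$.

Monotonicity is classical, and we include the short argument. Since $\mathsf E|S_k|/k\to0$, it is enough to use bounded stopping times in (2.2). For these we have
$$\mathsf E\,\frac{x+S_\tau}{n+\tau}=\frac xn-\sum_{k\ge0}\frac{\gamma_k}{(n+k)(n+k+1)},\qquad\gamma_k=\mathsf E[x+S_k;\ \tau>k].\tag{2.9}$$
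Let $x\ge\beta_{n+1}$. Applying (2.9) with $n+1$ to the stopping times $\tau\wedge j$, we see that all partial sums of $\gamma_k/((n+k+1)(n+k+2))$ are nonnegative. The factors $(n+k+2)/(n+k)$ are positive and decreasing in $k$. By Abel summation the sum in (2.9) is nonnegative, and so $x\ge\beta_n$. ∎

## 3. The limiting problem

**1.** Let $X$ be a nondegenerate centred stable Lévy process of index $\alpha\in(1,2]$, and consider
$$U(x,t)=\sup_{0\le\tau\le\infty}\mathsf E\,\frac{x+X_\tau}{t+\tau}\tag{3.1}$$
for $x\in\mathbb R$ and $t>0$.

**Proposition 3.** *Equation (1.3) has a unique root $z_*$ in $(0,\infty)$. With*
$$M=\sup_{0\le s\le T}\big(X_s-z_*(1+s)^{1/\alpha}\big),\qquad u(x)=\mathsf E(x+M)^+,\tag{3.2}$$
*we have*
$$U(x,t)=t^{1/\alpha-1}u(x/t^{1/\alpha}).\tag{3.3}$$
*Moreover, $U(x,t)=x/t$ if and only if $x\ge z_*t^{1/\alpha}$, and the first entry time into this set is optimal.*

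*Proof.* Let $\Phi(z)$ denote the left-hand side of (1.3). By scaling,
$$\Phi(0)=\mathsf ET^{1/\alpha}\cdot\mathsf E\sup_{s\le1}X_s\in(0,\infty).$$
For $z<z'$ we have
$$z'-z\le\Phi(z)-\Phi(z')\le(z'-z)\,\mathsf E(1+T)^{1/\alpha}=\frac\alpha{\alpha-1}(z'-z).$$
This gives the existence and uniqueness of $z_*$.

For $b(t)=z_*t^{1/\alpha}$, the variable $M_t^b$ has the law of $t^{1/\alpha}M$ and so has mean zero. Proposition 1 yields (3.3) and the optimality of $\tau_b$. Finally, $u(x)-x=\mathsf E(x+M)^-$ and
$$-z_*\le M\le-z_*+\sup_{s\le T}X_s.$$
Since $\mathsf P(\sup_{s\le T}X_s<\varepsilon)>0$ for every $\varepsilon>0$, we have $u(x)=x$ exactly when $x\ge z_*$. ∎

**2.** *Deterministic time change.* As in [2], identity (3.3) corresponds to a change of clock. With $1+s=e^{\alpha r}$ and $Z_r=e^{-r}(x+X_s)$, the reward $(x+X_s)/(1+s)$ becomes $e^{-(\alpha-1)r}Z_r$. The process $Z$ is of Ornstein–Uhlenbeck type with generator $\alpha\mathbb L-x\,d/dx$, where $\mathbb L$ is the generator of $X$. We are thus led to the equation
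$$\alpha\,\mathbb Lu(x)-xu'(x)-(\alpha-1)u(x)=0\qquad(x<z_*).\tag{3.4}$$
For processes with no negative jumps it will be proved and solved in Section 4.

**3.** If $X$ has no positive jumps there is no overshoot, and Shepp's argument [19] applies unchanged. We record the outcome, which includes the Brownian case.

**Proposition 4.** *If $\mathsf Ee^{\lambda X_1}=e^{\lambda^\alpha}$ for $\lambda\ge0$, then $z_*$ is the unique positive root of*
$$\int_0^\infty(z\lambda-1)\,\lambda^{\alpha-2}e^{z\lambda-\lambda^\alpha}\,d\lambda=0.\tag{3.5}$$

*Proof.* Set $\Psi(x,t)=\int_0^\infty\lambda^{\alpha-2}e^{\lambda x-t\lambda^\alpha}d\lambda=t^{1/\alpha-1}\psi(x/t^{1/\alpha})$. The left-hand side of (3.5) is $z\psi'(z)-\psi(z)$, which increases strictly on $(0,\infty)$ from a negative value to $\infty$. Its root $z_0$ is therefore the unique maximizer of $z/\psi(z)$. Let $k$ denote the maximum.

The positive martingale $k\Psi(x+X_s,1+s)$ dominates the reward, so $u\le k\psi$ and $u(z_0)=z_0$. For $x<z_0$, stop when $x+X_s$ reaches $z_0(1+s)^{1/\alpha}$. At that time the martingale equals the reward, and until then it is bounded by $z_0(1+s)^{1/\alpha-1}$, which tends to zero. Hence $u(x)=k\psi(x)>x$, and $z_*=z_0$. ∎

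## 4. The free-boundary problem

**1.** In this section $\alpha\in(1,2)$ and $X$ has no negative jumps. We normalize it by
$$\mathsf Ee^{-\lambda X_t}=e^{t\lambda^\alpha}\qquad(\operatorname{Re}\lambda\ge0),\tag{4.1}$$
so that its Lévy measure is $dr/(\Gamma(-\alpha)r^{1+\alpha})$ on $(0,\infty)$. For a smooth convex $F$ with $F'$ and $F''$ bounded, Taylor's formula and Fubini's theorem give the generator in Caputo form (compare [2], Proposition 4):
$$\mathbb LF(x)=\frac1{\Gamma(2-\alpha)}\int_{(x,\infty)}\frac{F''(dr)}{(r-x)^{\alpha-1}}.\tag{4.2}$$
For any convex Lipschitz $F$ the measure $F''$ is finite, and we take (4.2) as the definition of $\mathbb LF$. This is a locally integrable function, and $\mathbb L$ commutes with mollification.

Write $z=z_*$ and $Q=M+z$, so that $Q\ge0$ and $\mathsf EQ=z$. The gain from continuing at distance $y\ge0$ below the boundary is
$$v(y)=u(z-y)-(z-y)=\mathsf E(y-Q)^+.\tag{4.3}$$
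Thus $v''$ is the law of $Q$, and $\mathbb Lu(z-y)$ equals the Caputo derivative
$$D^\alpha v(y)=\frac1{\Gamma(2-\alpha)}\int_{[0,y)}\frac{v''(dr)}{(y-r)^{\alpha-1}}.$$

**Proposition 5.** *The function $v$ and the point $z=z_*$ satisfy*
$$\alpha D^\alpha v(y)+(z-y)v'(y)-(\alpha-1)v(y)=\alpha(z-y)\quad\text{for a.e. }y>0,\tag{4.4}$$
$$v(0)=0\qquad\text{(instantaneous stopping)},\tag{4.5}$$
$$v'(0+)=0\qquad\text{(smooth fit)}.\tag{4.6}$$

*Proof.* Let $U_\varepsilon(\cdot,t)$ be the convolution of $U(\cdot,t)$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$. By (3.3), $U_\varepsilon$ is smooth in $(x,t)$. Locally uniformly in $t$, its first two derivatives in $x$ are bounded and its derivative in $t$ grows at most linearly in $x$. Dynkin's formula therefore applies to $U_\varepsilon$ at bounded stopping times.

Fix $x<z-2\varepsilon$ and $\delta>0$, and let $\sigma=\delta\wedge\inf\{s:X_s>\varepsilon\}$. For every starting point $(x',1)$ with $|x'-x|\le\varepsilon$, the time $\sigma$ does not exceed the optimal stopping time. Averaging the equality case of (2.6) over $x'$ gives $U_\varepsilon(x,1)=\mathsf EU_\varepsilon(x+X_\sigma,1+\sigma)$. Hence
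$$\mathsf E\int_0^\sigma(\partial_t+\mathbb L)U_\varepsilon(x+X_s,1+s)\,ds=0.$$
Dividing by $\delta$ and letting $\delta\downarrow0$, we get $(\partial_t+\mathbb L)U_\varepsilon(x,1)=0$ by dominated convergence. By (3.3), the function $(\partial_t+\mathbb L)U_\varepsilon(\cdot,1)$ is the mollification of the locally integrable function
$$\mathbb Lu(x)-\frac x\alpha u'(x)-\Big(1-\frac1\alpha\Big)u(x).$$
Letting $\varepsilon\downarrow0$ proves (3.4) almost everywhere, and the substitution (4.3) turns it into (4.4).

Condition (4.5) is clear. If $v'(0+)=\mathsf P(Q=0)$ were positive, then $D^\alpha v(y)$ would tend to infinity as $y\downarrow0$. The other terms in (4.4) stay bounded, so (4.6) follows. ∎

**2.** In (4.4) the conditions (4.5) and (4.6) act as initial conditions. The boundary will be determined by a further fact, namely that $v''$ is a probability measure.

**Proposition 6.** *Under (4.1), the point $z_*$ is the unique positive root of*
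$$\alpha z\,\mathsf E\big((z-X_1)^+\big)^{\alpha-1}=\mathsf E\big((z-X_1)^+\big)^\alpha.\tag{4.7}$$
*Equivalently, it is the unique minimizer of $\mathsf E((z-X_1)^+)^\alpha/z$ over $z>0$, and the unique positive root of (1.4). The value function is*
$$U(x,t)=\int_0^\infty\mathsf E\big[x+X_s;\ x+X_s>z_*(t+s)^{1/\alpha}\big]\frac{ds}{(t+s)^2}.\tag{4.8}$$

*Proof.* 1. Let $q(\lambda)=\mathsf Ee^{-\lambda Q}$ for $\operatorname{Re}\lambda>0$. The Laplace transforms of $v$, $v'$ and $D^\alpha v$ are $q/\lambda^2$, $q/\lambda$ and $\lambda^{\alpha-2}q$. That of $yv'(y)$ is $-(q/\lambda)'$. Thus (4.4) becomes
$$\lambda q'(\lambda)+(\alpha\lambda^\alpha+z\lambda-\alpha)\,q(\lambda)=\alpha(z\lambda-1),$$
which we write as
$$\frac d{d\lambda}\Big(\lambda^{-\alpha}e^{\lambda^\alpha+z\lambda}q(\lambda)\Big)=\alpha\big(z\lambda^{-\alpha}-\lambda^{-\alpha-1}\big)e^{\lambda^\alpha+z\lambda}.\tag{4.9}$$
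On the line $\lambda=1+i\theta$ we have $|q|\le1$, and $\operatorname{Re}\lambda^\alpha\sim|\theta|^\alpha\cos(\pi\alpha/2)\to-\infty$ as $|\theta|\to\infty$. The integral of the left-hand side of (4.9) along this line is therefore zero. Hence
$$zJ_\alpha(z)=J_{\alpha+1}(z),\qquad\text{where}\quad J_\nu(x)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\lambda^{-\nu}e^{\lambda^\alpha+x\lambda}\,d\lambda.\tag{4.10}$$

2. By (4.1), for $\nu>1$ the two-sided Laplace transform of $x\mapsto\mathsf E((x-X_1)^+)^{\nu-1}/\Gamma(\nu)$ is $\lambda^{-\nu}e^{\lambda^\alpha}$. By inversion this function equals $J_\nu$. In other words, $J_\nu$ is the Riemann–Liouville integral of order $\nu$ of the stable density, and (4.10) is (4.7).

Since $X_1$ is unbounded from below, $J:=J_{\alpha+1}$ is positive and strictly convex, with $J'=J_\alpha$. Thus $xJ'(x)-J(x)$ is strictly increasing on $(0,\infty)$. The root is therefore unique, and it minimizes $J(x)/x$.

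Expanding $e^{x\lambda}$ in (4.10) is justified by the decay of $e^{\lambda^\alpha}$. The substitution $w=\lambda^\alpha$ and Hankel's formula for $1/\Gamma$ then give
$$J(x)=\frac1\alpha\sum_{n=0}^\infty\frac{x^n}{n!\,\Gamma(2-n/\alpha)}.$$
The equation $zJ'(z)=J(z)$ is now (1.4).

3. For $x>z$ we have $u(x)=x$ and $\mathbb Lu(x)=0$. Together with (3.3) and (3.4), this shows that for each $t$ and almost every $x$,
$$(\partial_t+\mathbb L)U(x,t)=-\frac x{t^2}\,I(x>zt^{1/\alpha}).$$
Apply Dynkin's formula to $U_\varepsilon$ at a fixed time $r$, and let $\varepsilon\downarrow0$ using that $X_s$ has a density. We obtain (4.8) with the integral taken over $(0,r)$ and with the additional term $\mathsf EU(x+X_r,t+r)$. Since $0\le u(x)\le|x|+z$, this term is $O(r^{1/\alpha-1})$. Letting $r\to\infty$ gives (4.8). ∎

## 5. Stopping the sample mean

**1.** We now return to the random walk. Suppose that $\xi$ is centred and lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then (2.1) holds, and there are constants $a_n>0$ such that
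$$S_n/a_n\to X_1\quad\text{in law},\tag{5.1}$$
with $X$ as in Section 3. We use three standard consequences of (5.1):

- The sequence $(a_n)$ is regularly varying with index $1/\alpha$ (see [3]).
- The processes $(S_{\lfloor ns\rfloor}/a_n)_{s\ge0}$ converge in law to $X$ in the Skorokhod topology (see [20]).
- We have $\sup_n\mathsf E|S_n/a_n|^r<\infty$ for $0<r<\alpha$ (see [10]).

**Theorem 7.** I. *Under (5.1), the optimal boundary in the problem (1.1) satisfies*
$$\lim_{n\to\infty}\beta_n/a_n=z_*,\tag{5.2}$$
*where $z_*$ is the unique root of (1.3). Moreover, for every $x\in\mathbb R$,*
$$\lim_{n\to\infty}\frac n{a_n}V(a_nx,n)=U(x,1).\tag{5.3}$$

II. *If $\alpha\in(1,2)$, and $X$ has no negative jumps and is normalized by (4.1), then $z_*$ is the unique positive root of (1.4) and $U$ is given by (4.8). If $X$ has no positive jumps and is normalized as in Proposition 4, then $z_*$ is the unique positive root of (3.5).*

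*Proof.* Part II restates Propositions 4 and 6, so we prove part I.

1. We apply Proposition 1 to the walk with $b(n)=z_*a_n$. We have
$$\frac{M_n^b}{a_n}=\sup_{0\le s\le T}\Big(\frac{S_{\lfloor ns\rfloor}}{a_n}-z_*\frac{a_{n+\lfloor ns\rfloor}}{a_n}\Big).$$
The last ratio tends to $(1+s)^{1/\alpha}$ locally uniformly, and $X$ is almost surely continuous at $T$. Hence $M_n^b/a_n\to M$ in law.

Choose $r\in(1,\alpha)$ and $\gamma\in(r/\alpha,1)$. Doob's inequality and Potter's bounds give
$$\mathsf E\max_{k\le j}|S_k/a_n|^r\le C(1+j/n)^\gamma$$
for all $j$ and $n$. Since $\mathsf E(1+T)^\gamma<\infty$ and $-z_*a_n\le M_n^b\le\max_{k\le nT}S_k$, the variables $M_n^b/a_n$ are bounded in $L^r$. It follows that
$$\mathsf EM_n^b/a_n\to\mathsf EM=0,\qquad\mathsf E(x+M_n^b/a_n)^+\to u(x).$$
The sequence $a_n/n$ is regularly varying with negative index, so $\sup_{k\ge n}a_k/k\sim a_n/n$. Thus $\eta(n)=o(a_n/n)$ in (2.7), and (5.3) follows.

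2. By (2.8), the convergence (5.3) can be written as
$$\mathsf E(x+M_n/a_n)^-\to u(x)-x.\tag{5.4}$$
For $x<z_*$ the limit is positive. As $M_n\ge-\beta_n$, this forces $\beta_n>xa_n$ for large $n$. Hence $\liminf\beta_n/a_n\ge z_*$.

Suppose that $\beta_n\ge(z_*+2\varepsilon)a_n$ along a subsequence, for some $\varepsilon>0$. Since the boundary is nondecreasing, $M_n\le\max_{k\le nT}S_k-\beta_n$. Along the subsequence we therefore have
$$\mathsf E(z_*+M_n/a_n)^-\ge\varepsilon\,\mathsf P\Big(\max_{k\le nT}S_k<\varepsilon a_n\Big).$$
The lower limit of the right-hand side is at least $\varepsilon\,\mathsf P(\sup_{s\le T}X_s<\varepsilon)>0$. This contradicts (5.4) at $x=z_*$ and proves (5.2). ∎

For example, suppose that $\mathsf P(\xi>x)\sim Ax^{-\alpha}$ and $\mathsf P(\xi<-x)=o(x^{-\alpha})$ with $\alpha\in(1,2)$. Then
$$\beta_n\sim z_*\big(\alpha\Gamma(-\alpha)An\big)^{1/\alpha}$$
with $z_*$ from (1.4). For $\alpha=3/2$ the series gives $z_*\approx1.765$, so that $\beta_n/(An)^{2/3}$ tends to approximately $4.10$. If instead the variance is infinite and $S_n/a_n$ is asymptotically standard normal, then $\beta_n/a_n$ tends to Shepp's constant.

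**2.** We next drop assumption (5.1). Set
$$g(x)=(x\log x-x+1)\,I(x>1),\qquad h(x)=x^2\,I(|x|\le1)+(2|x|-1)\,I(|x|>1),$$
and for $c>0$ let
$$G_n(c)=n\,\mathsf Eg(\xi/c)=n\,\ell(c)/c,\qquad H_n(c)=n\,\mathsf Eh(\xi/c),\tag{5.5}$$
with $\ell$ from (1.5). Define $c_n$ and $d_n$ as the unique positive solutions of
$$G_n(c_n)+H_n(c_n)=1,\qquad d_n=n\,\ell(d_n).$$
On each half-line, $(g+h)(x)/x^2$ is nonincreasing and $(g+h)(x)/|x|$ is nondecreasing in $|x|$. It follows that
$$\sqrt{k/n}\;c_n\le c_k\le(k/n)\,c_n\qquad(k\ge n).\tag{5.6}$$
The estimates (A.1)–(A.4) used below are proved in the Appendix.

**Theorem 8.** I. *There is an absolute constant $\kappa>0$ such that, for every law satisfying (2.1) and every $n\ge1$,*
$$\kappa\,c_n\le nV(0,n)\le\beta_n\le14\,c_n.\tag{5.7}$$

II. *If $\ell$ is strictly positive and*
$$\mathsf E\big[|\xi|;\ |\xi|>x\big]=o(\ell(x))\qquad(x\to\infty),\tag{5.8}$$
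*then $\beta_n\sim d_n$. This applies when $\mathsf P(\xi>x)$ is regularly varying with index $-1$ and $\mathsf P(\xi<-x)=O(\mathsf P(\xi>x))$.*

*Proof.* 1. Take $c=c_n$. Then (A.1) gives $nV(0,n)\le5c_n$. By (A.3) and (A.4) with $j=1$, we get $nV(0,n)\le\beta_n\le14c_n$.

If $H_n(c_n)\le1/4$, then (A.2) gives $nV(0,n)\ge3c_n/8$. Otherwise we use Klass's theorem [15]. It states that $\mathsf E|S_n|$ is comparable, with absolute constants, to the root $K$ of $n\,\mathsf E\min(\xi^2/K^2,|\xi|/K)=1$. Since $h(x)\le2\min(x^2,|x|)$, the inequality $H_n(c_n)>1/4$ implies $K\ge c_n/8$. Stopping after $n$ steps if $S_n>0$, and never otherwise, shows that $nV(0,n)\ge\mathsf E|S_n|/4$. This proves part I.

2. Under (5.8) we have $-x\ell'(x)=\mathsf E(\xi-x)^+=o(\ell(x))$, so $\ell$ is slowly varying. By Karamata's theorem,
$$c\,\mathsf Eh(\xi/c)=\frac2c\int_0^c\mathsf E(|\xi|-u)^+du=o(\ell(c))\qquad(c\to\infty).$$
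Since $d_n\to\infty$ and $G_n(d_n)=1$, it follows that $H_n(d_n)\to0$. Then (A.1) and (A.2) give $nV(0,n)\sim d_n$. For fixed $j$ we have $H_{jn}(d_n)=jH_n(d_n)\to0$, so (A.3) gives $\mathsf E\max_{k\le jn}S_k=o(d_n)$. Letting $n\to\infty$ and then $j\to\infty$ in (A.4), we obtain $\beta_n\sim d_n$.

For the tails of index $-1$ in the statement, Karamata's theorem shows first that the left-hand side of (5.8) is $O(\mathsf E(\xi-x)^+)$, and then that $\mathsf E(\xi-x)^+=o(\ell(x))$. ∎

**3.** In the regime (5.8) the boundary outgrows the typical size of the walk, and it may never be reached. Set $N(x)=x/\ell(x)$ for $x>0$, with $N(0)=0$ and with $N(x)=\infty$ where $\ell(x)=0$. The function $N$ is nondecreasing and $N(d_n)=n$.

**Theorem 9.** *Assume (2.1).*

I. *If $\mathsf EN(\xi^+)=\infty$, then $\mathsf P(\tau_*<\infty)=1$.*

II. *If $\mathsf EN(|\xi|)<\infty$, then $\mathsf P(\tau_*=\infty)>0$.*

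III. *Suppose that $\mathsf E(\xi^-)^r<\infty$ for some $r>1$, or that $\mathsf P(\xi<-x)=O(\mathsf P(\xi>x))$. Then (1.1) is attained at a finite stopping time if and only if $\mathsf EN(\xi^+)=\infty$.*

*Proof.* 1. To prove part I, suppose that $\mathsf P(\tau_*=\infty)>0$. By the Hewitt–Savage law,
$$\mathsf P(S_n\ge\beta_n\text{ infinitely often})=0.\tag{5.9}$$
We first show that
$$\sum_n\mathsf P(\xi>c_n)<\infty.\tag{5.10}$$
Let $A_n=\{\xi_n>22c_n\}$ and $B_n=\{S_{n-1}\ge-8c_n\}$. By (A.3) we have $\mathsf P(B_n)\ge1/2$, and by (5.7) we have $S_n>\beta_n$ on $A_n\cap B_n$. The event $B_n$ is independent of $A_n,A_{n+1},\dots$. Decomposing according to the last $A_n$ that occurs, we get
$$\mathsf P\Big(\bigcup_{n=i}^jA_n\cap B_n\Big)\ge\frac12\,\mathsf P\Big(\bigcup_{n=i}^jA_n\Big).$$
By (5.9) and the Borel–Cantelli lemma, $\sum\mathsf P(A_n)<\infty$. Since $c_{484n}\ge22c_n$ by (5.6), and $(c_n)$ is increasing, (5.10) follows.

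2. Let $\sigma=\inf\{k\ge0:S_k\ge\beta_{n+k}\}$, which is optimal for $V(0,n)$ and satisfies $\sigma\ge1$. We have $\beta_{n+k}\ge\max(\beta_n,\beta_k)$, and $\beta_n\to\infty$ by (5.6) and (5.7). Hence (5.9) implies that $\pi_n:=\mathsf P(\sigma<\infty)\to0$. On $\{\sigma=k\}$,
$$S_k\le\beta_{n+k}+\xi_k\le15c_{n+k}+(\xi_k-c_{n+k})^+.$$
Write $m(x)=\mathsf E(\xi-x)^+$. Using (5.7) and both inequalities in (5.6), we find
$$\frac{\kappa c_n}n\le V(0,n)\le\frac{15\pi_nc_n}n+\int_n^\infty m\big(c_n\sqrt{t/n}\big)\frac{dt}t=\frac{15\pi_nc_n}n+2\ell(c_n).$$
Thus $N(c_n)\le4n/\kappa$ for large $n$. By (5.10), $\sum_n\mathsf P(N(\xi^+)>4n/\kappa)<\infty$, that is, $\mathsf EN(\xi^+)<\infty$. This proves part I.

3. Suppose that $\mathsf EN(\xi^+)<\infty$. Since $\ell$ is nonincreasing,
$$m(x)\le\mathsf E[\xi;\ \xi>x]\le\ell(x)\,\mathsf E[N(\xi);\ \xi>x].\tag{5.11}$$
If $\xi$ had a finite essential supremum $x_0$, then $\ell(x)\le m(x)\log(x_0/x)$ for $0<x<x_0$. This contradicts (5.11) as $x\uparrow x_0$. Hence $\ell>0$. By (5.11) we have $m=o(\ell)$, so $\ell$ is slowly varying. Therefore $N$ and $(d_n)$ are regularly varying with index $1$. Under either hypothesis of part III it follows that $\mathsf EN(\xi^-)<\infty$. So part III is a consequence of parts I and II.

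4. To prove part II, suppose that $\mathsf EN(|\xi|)<\infty$. The argument for (5.11), applied to $|\xi|$, gives (5.8). Thus $\beta_n\sim d_n$. We claim that $S_n/d_n\to0$ almost surely.

Let $\xi_n'=\xi_nI(|\xi_n|\le d_n)$. Then $\sum\mathsf P(\xi_n'\ne\xi_n)\le\mathsf EN(|\xi|)<\infty$. Regular variation gives $\sum_{n\ge k}d_n^{-2}\le Ck/d_k^2$, and hence
$$\sum_n\mathsf E(\xi_n')^2/d_n^2\le C\big(1+\mathsf EN(|\xi|)\big)<\infty.$$
By (5.8) we have $|\mathsf E\xi_k'|=o(d_k/k)$, so that $\sum_{k\le n}\mathsf E\xi_k'=o(d_n)$. Kolmogorov's convergence criterion and Kronecker's lemma now prove the claim.

It follows that for some $j$ the event $\{S_n<\beta_n\text{ for all }n>j\}$ has positive probability. So does the event $\{\xi_1\le0,\dots,\xi_j\le0\}$. Both events are decreasing in the steps, so their intersection has positive probability by Harris's inequality. On this intersection $\tau_*=\infty$. ∎

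Part I contains Klass's condition. Indeed, if $\mathsf E(\xi^+)^r<\infty$ with $r>1$, then $\ell(x)=O(x^{1-r})$. Thus $\ell$ is not slowly varying, and $\mathsf EN(\xi^+)=\infty$ by step 3.

To locate the breakdown, let $\xi$ be bounded from below with
$$\mathsf P(\xi>x)\sim x^{-1}\exp\big(-(\log x)^\theta\big),\qquad0<\theta<1.$$
Then $\ell(x)\sim\theta^{-2}(\log x)^{2-2\theta}\exp(-(\log x)^\theta)$ and $N'(x)\sim1/\ell(x)$. So $\mathsf EN(\xi^+)$ is finite exactly when $\int^\infty(\log x)^{2\theta-2}\,dx/x$ is finite. A finite optimal stopping time therefore exists if and only if $\theta\ge1/2$.

**4.** Three points are left open.

- When $X$ jumps in both directions, (1.3) determines $z_*$, but we have no closed form for it.
- For tails of index $1$ with a dominant lower tail, (5.8) may fail, and we then obtain only the order (5.7).
- Theorem 9 does not decide the case $\mathsf EN(\xi^+)<\infty=\mathsf EN(\xi^-)$.

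## Appendix

We prove the estimates used in Theorems 8 and 9. They hold for every law satisfying (2.1).

**Proposition 10.** *Let $n,j\ge1$ be integers and $c>0$, and write $G=G_n(c)$ and $H=H_n(c)$. Then*
$$nV(0,n)\le c\,(G+H+4\sqrt H),\tag{A.1}$$
$$nV(0,n)\ge c\,(1-H)(G-H)\qquad\text{if }H\le1/2,\tag{A.2}$$
$$\mathsf E\max_{k\le n}|S_k|\le2c\,(\sqrt H+H),\tag{A.3}$$
$$nV(0,n)\le\beta_n\le(1+1/j)\,nV(0,n)+\mathsf E\max_{0\le k\le jn}S_k.\tag{A.4}$$

*Proof.* Set $u_k=c(n+k)/n$. We use the elementary integrals
$$\int_n^\infty\Big(\frac\xi t-\frac cn\Big)^+dt=c\,g(\xi/c),\qquad\int_n^\infty\min\Big(\frac{\xi^2}{t^2},\frac{c^2}{n^2}\Big)dt=\frac{c^2}n\,h(\xi/c).\tag{A.5}$$
Both integrands are nonincreasing in $t$.

(A.1): Let $\zeta_k=(\xi_k\wedge u_k)\vee(-u_k)$. Then $\xi_k\le\zeta_k+(\xi_k-u_k)^+$ and $\mathsf E\zeta_k\le\mathsf E(\xi^--c)^+\le cH/n$. Let $L_k=\sum_{i=1}^k(\zeta_i-\mathsf E\zeta_i)/(n+i)$. Summation by parts gives
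$$\sup_k\frac{S_k^+}{n+k}\le\sum_{k\ge1}\frac{(\xi_k-u_k)^+}{n+k}+\frac{cH}n+2\sup_k|L_k|.$$
By (A.5), the first term has mean at most $cG/n$. By (A.5) and Doob's $L^2$ inequality, $\mathsf E\sup_k|L_k|\le2c\sqrt H/n$.

(A.2): Let $\tau$ be the first $k\ge1$ with $\xi_k>u_k$. We have $\sum_{k\ge1}\mathsf P(\xi>u_k)\le n\,\mathsf E(\xi/c-1)^+\le H$, so that $\mathsf P(\tau\ge k)\ge1-H$. Moreover,
$$\mathsf E(S_{k-1}\mid\tau\ge k)=-\sum_{i=1}^{k-1}\frac{\mathsf E[\xi;\ \xi>u_i]}{\mathsf P(\xi\le u_i)}\ge-\frac{2kcH}n\ge-u_k.$$
Hence $\mathsf E[S_k;\ \tau=k]\ge(1-H)\,\mathsf E(\xi-u_k)^+$. By (A.5),
$$\sum_{k\ge0}\frac{\mathsf E(\xi-u_k)^+}{n+k}\ge\frac{cG}n,$$
and the term with $k=0$ is at most $cH/n$. Summing over $k\ge1$ gives (A.2).

(A.3): Split each step according to whether $|\xi_k|\le c$, and centre both parts. By Doob's $L^2$ inequality the bounded parts contribute at most $2c\sqrt H$. The remaining parts contribute at most $2n\,\mathsf E[|\xi|;\ |\xi|>c]\le2cH$.

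(A.4): By (2.8), $nV(0,n)=\mathsf EM_n^+=\mathsf EM_n^-\le\beta_n$. The event $\{T\le j\}$ has probability $j/(1+j)$ and is independent of the walk. On this event, $M_n^-\ge\beta_n-\max_{0\le k\le jn}S_k$. Taking expectations gives the second inequality. ∎

## References

[1] Bank, P. and El Karoui, N. (2004). A stochastic representation theorem with applications to optimization and obstacle problems. *Ann. Probab.* **32** 1030–1067.

[2] Bernyk, V., Dalang, R. C. and Peskir, G. (2011). Predicting the ultimate supremum of a stable Lévy process with no negative jumps. *Ann. Probab.* **39** 2385–2423.

[3] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press, Cambridge.

[4] Chow, Y. S. and Robbins, H. (1965). On optimal stopping rules for $s_n/n$. *Illinois J. Math.* **9** 444–454.

[5] Chow, Y. S., Robbins, H. and Siegmund, D. (1971). *Great Expectations: The Theory of Optimal Stopping*. Houghton Mifflin, Boston.

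[6] Christensen, S. and Fischer, S. (2022). On the $S_n/n$ problem. *J. Appl. Probab.* **59**. arXiv:1909.05762.

[7] Darling, D. A., Liggett, T. and Taylor, H. M. (1972). Optimal stopping for partial sums. *Ann. Math. Statist.* **43** 1363–1368.

[8] Davis, B. (1971). Stopping rules for $S_n/n$, and the class $L\log L$. *Z. Wahrsch. Verw. Gebiete* **17** 147–150.

[9] Davis, B. (1973). Moments of random walk having infinite variance and the existence of certain optimal stopping rules for $S_n/n$. *Illinois J. Math.* **17** 75–81.

[10] de Acosta, A. and Giné, E. (1979). Convergence of moments and related functionals in the general central limit theorem in Banach spaces. *Z. Wahrsch. Verw. Gebiete* **48** 213–231.

[11] Dvoretzky, A. (1967). Existence and properties of certain optimal stopping rules. In *Proc. Fifth Berkeley Symp. Math. Statist. Probab.* **1** 441–452. Univ. California Press, Berkeley.

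[12] Elton, J. H. (2022). Exact solution to the Chow–Robbins game for almost all $n$, using the Catalan triangle. arXiv:2205.13499.

[13] Jacobsen, M. and Jensen, A. T. (2007). Exit times for a class of piecewise exponential Markov processes with two-sided jumps. *Stochastic Process. Appl.* **117** 1330–1356.

[14] Klass, M. J. (1973). Properties of optimal extended-valued stopping rules for $S_n/n$. *Ann. Probab.* **1** 719–757.

[15] Klass, M. J. (1980). Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions. *Ann. Probab.* **8** 350–367.

[16] Mackevičius, V. (1972). Some problems of optimal stopping of stable random processes (in Russian). *Litovsk. Mat. Sb.* **12**.

[17] McCabe, B. J. and Shepp, L. A. (1970). On the supremum of $S_n/n$. *Ann. Math. Statist.* **41** 2166–2168.

[18] Patie, P. (2007). Two-sided exit problem for a spectrally negative $\alpha$-stable Ornstein–Uhlenbeck process and the Wright's generalized hypergeometric functions. *Electron. Commun. Probab.* **12** 146–160.

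[19] Shepp, L. A. (1969). Explicit solutions to some problems of optimal stopping. *Ann. Math. Statist.* **40** 993–1010.

[20] Skorokhod, A. V. (1957). Limit theorems for stochastic processes with independent increments. *Theory Probab. Appl.* **2** 138–171.

[21] Thompson, M. E., Basu, A. K. and Owen, W. L. (1971). On the existence of the optimal stopping rule in the $S_n/n$ problem when the second moment is infinite. *Ann. Math. Statist.* **42** 1936–1942.

[22] Vecer, J. (2026). An $O(n^{-1/2})$ remainder for the Chow–Robbins stopping boundary. arXiv:2611.31574.

[23] Walker, L. H. (1969). Regarding stopping rules for Brownian motion and random walks. *Bull. Amer. Math. Soc.* **75** 46–50.
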